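\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\bf An elementary proof of the unconditional log-Brunn-Minkowski
inequality and its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saroglou determined the equality cases of the log-Brunn-Minkowski inequality
for unconditional convex bodies, using Dubuc's theorem on equality in the
Pr\'ekopa-Leindler inequality and the normals at smooth boundary points. We give
a short proof of his theorem whose only tool is H\"older's inequality for finite
sums. The new observation is that the equality cases can be found without
considering volume: if the coordinatewise product of two unconditional bodies
fills their logarithmic combination, then the bodies are already cartesian
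products of dilates.
\end{abstract}

\section{Introduction}

Fix $\lambda\in(0,1)$, and consider convex bodies $K$, $L$ in $\mathbb{R}^n$
having the origin as an interior point. We write $V$ for volume and
$h_K(u)=\max_{x\in K}x\cdot u$ for the support function. In its multiplicative
form, the Brunn-Minkowski inequality bounds $V(\lambda K+(1-\lambda)L)$ from
below by $V(K)^{\lambda}V(L)^{1-\lambda}$; see \cite{Ga}. B\"or\"oczky, Lutwak,
Yang and Zhang \cite{BLYZ} conjectured that, for origin-symmetric bodies, the
bound remains valid for the smaller set
$$\lambda\cdot K+_o(1-\lambda)\cdot L=\{z\in\mathbb{R}^n\ |\
z\cdot u\leq h_K^{\lambda}(u)h_L^{1-\lambda}(u)\textnormal{ for all }u\in S^{n-1}\}\ ,$$
and they proved this for $n=2$.

A convex body is \emph{unconditional} if it is invariant under all changes of
sign of the coordinates. The notation $K=K_1\times\dots\times K_m$ will mean
that $\mathbb{R}^n$ is the direct sum of non-zero coordinate subspaces
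$F_1,\dots,F_m$ and that $K$ is the product of unconditional convex bodies
$K_j\subseteq F_j$. If this is possible only with $m=1$, then $K$ is
\emph{irreducible}. By splitting as long as one can, every unconditional body
can be written as a product of irreducible ones. Our aim is a simple proof of
the main theorem of Saroglou \cite[Theorem 1.2]{Sa}.

\begin{theorem}\label{main}
Let $K$, $L$ be unconditional convex bodies in $\mathbb{R}^n$ and
$\lambda\in(0,1)$. Then
\begin{equation}\label{logBM}
V(\lambda\cdot K+_o(1-\lambda)\cdot L)\geq V(K)^{\lambda}V(L)^{1-\lambda}\ .
\end{equation}
If $K=K_1\times\dots\times K_m$ with irreducible factors, then equality holds if
and only if $L=c_1K_1\times\dots\times c_mK_m$ for some $c_1,\dots,c_m>0$.
\end{theorem}

Put $\mathbb{R}^n_+=[0,\infty)^n$ and $K_+=K\cap\mathbb{R}^n_+$. For points
$x,y$ and subsets $A,B$ of $\mathbb{R}^n_+$, let
$$x^{\lambda}y^{1-\lambda}=(x_1^{\lambda}y_1^{1-\lambda},\dots,x_n^{\lambda}y_n^{1-\lambda})\ ,
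\qquad
A^{\lambda}\cdot B^{1-\lambda}=\{x^{\lambda}y^{1-\lambda}\ |\ x\in A,\ y\in B\}\ .$$
From now on $K$ and $L$ are unconditional, and we abbreviate
$$P=K_+^{\lambda}\cdot L_+^{1-\lambda}\ ,\qquad
Q=\lambda\cdot K+_o(1-\lambda)\cdot L\ .$$
Thus $P$ is compact and $Q$ is an unconditional convex body. Inequality
(\ref{logBM}) combines two facts: the inclusion $P\subseteq Q_+$, observed in
\cite{Sa}, and a lower bound for $V(P)$ found by Uhrin \cite{Uh}, Bollob\'as and
Leader \cite{BL}, and Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}.

The harder part of Theorem \ref{main} is the characterization of equality. The
argument of \cite{Sa}, in which B\"or\"oczky and Kalantzopoulos \cite{BK}
repaired a small gap, has two stages. First, Dubuc's description \cite{Du} of
equality in the Pr\'ekopa-Leindler inequality is applied to the bound for $V(P)$
and shows that $L$ is a diagonal image of $K$. Then the normals at smooth
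boundary points are examined in order to split $K$. The same two stages
appear in the stability theorem of B\"or\"oczky and De \cite{BD}, in
quantitative form, and in the extension by Lu \cite{Lu}. Recent preprints prove
(\ref{logBM}) for all origin-symmetric bodies \cite{OA} and, with the equality
cases, for all bodies with centroid at the origin \cite{LSX}. These proofs go
through moment measures and are much longer.

We show that there is no need to know when the bound for $V(P)$ is sharp, because
equality in the inclusion $P\subseteq Q_+$ is enough. Denote by $\|\cdot\|_K$
the norm with unit ball $K$, by $e_1,\dots,e_n$ the standard basis, and by $x_E$
the orthogonal projection of $x$ onto a subspace $E$.

\begin{theorem}\label{rigidity}
Suppose that $P=Q_+$, and let $D$ be the diagonal matrix with entries
$\|e_i\|_K/\|e_i\|_L$. Then $L=DK$, and $K$ is the product of its sections by
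the eigenspaces $E$ of $D$, that is,
\begin{equation}\label{split}
\|x\|_K=\max_E\|x_E\|_K\ ,\qquad x\in\mathbb{R}^n\ .
\end{equation}
\end{theorem}

Both conclusions come from Lemma \ref{key}, which says that if $P=Q_+$, then a
positive diagonal operator from $(\mathbb{R}^n,\|\cdot\|_K)$ to
$(\mathbb{R}^n,\|\cdot\|_L)$ attains its norm at an eigenvector. This lemma
replaces both stages described above. The idea of using equality in H\"older's
inequality at a pair of points $x$, $Tx$ is taken from \cite[Lemma 5.1]{Sa},
where $L=TK$ is already known. What is new is to use it for every positive
diagonal $T$, and in particular for those with distinct entries.

Section 2 contains the proof of (\ref{logBM}); its statements are known, and we
prove them to keep the note self-contained. Theorem \ref{rigidity} and the
equality cases are proved in Section 3.

\section{The use of H\"older's inequality}

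H\"older's inequality states that for $p,q\in\mathbb{R}^N_+$,
$$\sum_i p_i^{\lambda}q_i^{1-\lambda}\leq
\Big(\sum_i p_i\Big)^{\lambda}\Big(\sum_i q_i\Big)^{1-\lambda}\ ,$$
and that for $p,q\neq0$ equality forces $q=tp$ with some $t>0$. As in
\cite[Lemma 4.1]{Sa}, for $x\in K_+$, $y\in L_+$ and $u\in\mathbb{R}^n_+$ it gives
\begin{equation}\label{chain}
(x^{\lambda}y^{1-\lambda})\cdot u=\sum_{i=1}^n(x_iu_i)^{\lambda}(y_iu_i)^{1-\lambda}
\leq(x\cdot u)^{\lambda}(y\cdot u)^{1-\lambda}
\leq h_K^{\lambda}(u)h_L^{1-\lambda}(u)\ .
\end{equation}
To decide whether a point $z\in\mathbb{R}^n_+$ lies in $Q$, it suffices to test
directions $u\in\mathbb{R}^n_+$: replacing each $u_i$ by $|u_i|$ preserves
$h_K(u)$ and $h_L(u)$ and does not decrease $z\cdot u$. Hence $P\subseteq Q_+$.

The lower bound for $V(P)$ is usually derived from the Pr\'ekopa-Leindler
inequality in exponential coordinates. It also follows directly from the cutting
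argument by which Hadwiger and Ohmann \cite{HO} proved the Brunn-Minkowski
inequality (see \cite[Section 4]{Ga}).

\begin{proposition}\label{product}
If $A,B\subseteq\mathbb{R}^n_+$ are non-empty and compact, then
$$V(A^{\lambda}\cdot B^{1-\lambda})\geq V(A)^{\lambda}V(B)^{1-\lambda}\ .$$
\end{proposition}

\begin{proof}
If $A=\prod_i[a_i,a_i+p_i]$ and $B=\prod_i[b_i,b_i+q_i]$ are boxes, then so is
$A^{\lambda}\cdot B^{1-\lambda}$. By H\"older's inequality, its $i$-th side has
length
$$(a_i+p_i)^{\lambda}(b_i+q_i)^{1-\lambda}-a_i^{\lambda}b_i^{1-\lambda}
\geq p_i^{\lambda}q_i^{1-\lambda}\ ,$$
which settles this case.

Next let each of $A$, $B$ be a finite union of boxes with non-empty, pairwise
disjoint interiors. We use induction on the total number of boxes. Suppose that
$A$, say, has at least two. Some hyperplane $\{x_i=s\}$ separates two of them.
Discarding pieces of volume zero, it cuts $A$ into a lower part $A_1$ and an
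upper part $A_2$, each with fewer boxes than $A$. Choose $t$ so that $\{x_i=t\}$
cuts $B$ in the same way into $B_1$, $B_2$ with
$$V(B_k)/V(B)=V(A_k)/V(A)=:\theta_k\ ,\qquad k=1,2\ .$$
Neither $B_k$ has more boxes than $B$. The two sets
$A_k^{\lambda}\cdot B_k^{1-\lambda}$ lie on opposite sides of
$\{x_i=s^{\lambda}t^{1-\lambda}\}$, so the inductive hypothesis gives
$$V(A^{\lambda}\cdot B^{1-\lambda})\geq
\sum_{k=1}^2\big(\theta_kV(A)\big)^{\lambda}\big(\theta_kV(B)\big)^{1-\lambda}
=V(A)^{\lambda}V(B)^{1-\lambda}\ .$$

In general, apply this to the unions $A^{(r)}$, $B^{(r)}$ of the closed dyadic
cubes of side $2^{-r}$ in $\mathbb{R}^n_+$ that meet $A$, $B$ respectively. By
compactness, the sets $(A^{(r)})^{\lambda}\cdot(B^{(r)})^{1-\lambda}$ decrease
to $A^{\lambda}\cdot B^{1-\lambda}$ as $r\to\infty$, and the inequality passes
to the limit.
\end{proof}

Since $K$, $L$ and $Q$ are unconditional, we obtain (\ref{logBM}):
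\begin{equation}\label{volumes}
V(Q)=2^nV(Q_+)\geq2^nV(P)\geq2^nV(K_+)^{\lambda}V(L_+)^{1-\lambda}
=V(K)^{\lambda}V(L)^{1-\lambda}\ .
\end{equation}

\section{Equality cases}

An unconditional convex body that contains $x$ also contains the box
$\prod_i[-|x_i|,|x_i|]$; in particular, it contains $x_E$ for every coordinate
subspace $E$. For $T=\textnormal{diag}(t_1,\dots,t_n)$ with all $t_i>0$, set
$$\|T\|=\max_{x\in K}\|Tx\|_L\ .$$
By unconditionality, the maximum is attained in $K_+$.

\begin{lemma}\label{key}
Suppose that $P=Q_+$. If $x\in K_+$ and $\|Tx\|_L=\|T\|$, then
$\|Tx_E\|_L=\|T\|$ for some eigenspace $E$ of $T$.
\end{lemma}

\begin{proof}
Scale $T$ so that $\|T\|=1$. For $a\in K_+$ and $b\in L_+$, the point
$T^{\lambda}(a^{\lambda}b^{1-\lambda})=(Ta)^{\lambda}b^{1-\lambda}$ is
coordinatewise at most $\lambda Ta+(1-\lambda)b\in L$. Therefore
$$T^{\lambda}Q_+=T^{\lambda}P\subseteq L\ .$$
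Put $y=Tx$ and $z=x^{\lambda}y^{1-\lambda}$. Since $T^{\lambda}z=y$ and
$\|y\|_L=1$, no multiple $cz$ with $c>1$ belongs to $Q$. By compactness of the
sphere, there is thus a unit vector $u\in\mathbb{R}^n_+$ with
$z\cdot u\geq h_K^{\lambda}(u)h_L^{1-\lambda}(u)>0$.

For this $u$, both inequalities in (\ref{chain}) are equalities. The first one
shows that $t_ix_iu_i=tx_iu_i$ for some $t>0$ and all $i$. So all the $e_i$ with
$x_iu_i\neq0$ lie in a single eigenspace $E$ of $T$. The second one shows that
$y\cdot u=h_L(u)$. Hence $(Tx_E)\cdot u=(Tx)\cdot u=h_L(u)$, which gives
$\|Tx_E\|_L\geq1$. The reverse inequality holds because $x_E\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
If $t_1,\dots,t_n$ are distinct, the eigenspaces of $T$ are the coordinate axes,
so Lemma \ref{key} gives
$$\|T\|=\max_i\frac{\|Te_i\|_L}{\|e_i\|_K}\ .$$
Both sides are continuous in $T$, so the formula holds for all positive diagonal
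$T$. For $T=D$ it reads $\|D\|=1$, whence $DK\subseteq L$. Replacing
$(K,L,\lambda)$ by $(L,K,1-\lambda)$ leaves $P$ and $Q$ unchanged and turns $D$
into $D^{-1}$. Thus $D^{-1}L\subseteq K$ as well, and $L=DK$.

Now every $x\in K_+$ with $\|x\|_K=1$ satisfies $\|Dx\|_L=1=\|D\|$. By Lemma
\ref{key}, $\|x_E\|_K=\|Dx_E\|_L=1$ for some eigenspace $E$ of $D$, while
$\|x_E\|_K\leq1$ for all of them. This is (\ref{split}) for such $x$, and
scaling and changes of sign give it for all $x$.
\end{proof}

\begin{proof}[Proof of the equality cases in Theorem \ref{main}]
Assume equality in (\ref{logBM}). Then $V(Q_+\setminus P)=0$ by
(\ref{volumes}). The set $Q_+\setminus P$ is relatively open in the convex body
$Q_+$, so it is empty, and Theorem \ref{rigidity} applies. Restricted to
$x\in F_j$, formula (\ref{split}) expresses $K_j$ as the product of its non-zero
sections $K_j\cap E$. As $K_j$ is irreducible, $F_j$ lies in a single eigenspace
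of $D$. If $c_j$ is the corresponding eigenvalue, then
$L=DK=c_1K_1\times\dots\times c_mK_m$.

For the converse we argue as in \cite{Sa}. Let
$L=c_1K_1\times\dots\times c_mK_m$ and $z\in Q$. For $u\in F_j$ we have
$z_{F_j}\cdot u\leq h_K^{\lambda}(u)h_L^{1-\lambda}(u)=c_j^{1-\lambda}h_{K_j}(u)$.
Consequently
$$Q\subseteq c_1^{1-\lambda}K_1\times\dots\times c_m^{1-\lambda}K_m\ .$$
The body on the right has volume $V(K)^{\lambda}V(L)^{1-\lambda}$, so equality
holds in (\ref{logBM}).
\end{proof}

\end{document}
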